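\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ds}{{\mathscr D}}
\newcommand{\Ps}{{\mathscr P}}
\newcommand{\Qs}{{\mathscr Q}}
\newcommand{\Es}{{\mathscr E}}
\newcommand{\Cs}{{\mathscr C}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title{Finite-dimensional spines for deformation spaces of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

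\begin{abstract}
We show that every non-elementary deformation space of $G$-trees has a
canonical contractible spine of dimension at most $2b+s-2$, where $b$ is
its Betti number and $s$ is the number of conjugacy classes of maximal
elliptic subgroups. In the ascending case the spine uses some missing
faces of the space, and in general this cannot be avoided. For generalized
Baumslag--Solitar groups of any rank we also find a finite-dimensional
equivariant deformation retract of the space itself. The outer
automorphism group of a non-solvable generalized Baumslag--Solitar group
is shown to have a classifying space for proper actions of dimension at
most $3b+s-2$, which is sharp. Combined with recent work of Kharlampovich
and Miasnikov, this implies that the outer automorphism group of every
one-relator group has finite rational cohomological dimension.
\end{abstract}

\maketitle

\section*{Introduction}

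A \emph{deformation space} is the set of all $G$-trees having a given
family of elliptic subgroups \cite{F02}. Examples include Outer space
\cite{CV}, the spaces of JSJ decompositions \cite{GL17}, and the space of
splittings of a generalized Baumslag--Solitar group as a graph of infinite
cyclic groups \cite{F06}. Deformation spaces are contractible
\cite{C05,GL07}, but they often have infinite dimension, and then they say
little about the cohomology of $\Out(G)$. One of the basic questions
raised by Guirardel and Levitt in \cite{GL07} is whether a deformation
space has a finite-dimensional spine.

The difficulty comes from strict ascending loops, that is, loops in a
graph of groups for which exactly one of the two inclusion maps is onto.
Forester \cite{F06} showed that a generalized Baumslag--Solitar group
without non-trivial integral moduli has no such loops, and that its
reduced trees are related by slide moves. Guirardel and Levitt \cite{GL07}
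extended the slide theorem to all deformation spaces without strict
ascending loops (the \emph{non-ascending} spaces) and found
finite-dimensional spines for them. Clay \cite{C09} defined a retract of
an arbitrary deformation space. He proved that it is also
finite-dimensional for irreducible locally finite spaces of Betti number
at most one, but he gave a generalized Baumslag--Solitar group for which
it has infinite dimension. His approach was recently applied to HNN
extensions of abelian groups in \cite{AHV}.

Our first main result, Theorem \ref{spine}, provides a spine for every
non-elementary deformation space $\Ds$, with no hypothesis on the group or
on the stabilizers. Let $b$ be the Betti number of the quotient graphs and
$s$ the number of conjugacy classes of maximal elliptic subgroups. We
construct a contractible complex of dimension at most $2b+s-2$ on which
the group $\Out(\Ds)$ of outer automorphisms preserving $\Ds$ acts. Its
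vertices are collapses of trees in $\Ds$ whose vertex groups are either
elliptic or ascending HNN extensions of elliptic groups. The smallest such
collapses all have exactly $b+s-1$ edge orbits (Proposition
\ref{terminalcount}). They are a substitute for the fully reduced trees of
\cite{F06}, which need not exist in a general deformation space. If $\Ds$
is non-ascending, our complex is the spine of Guirardel and Levitt.

In the ascending case the spine does not lie inside $\Ds$. This is
unavoidable, since Example \ref{counter} exhibits a deformation space of a
finitely generated group that is not equivariantly homotopy equivalent to
any finite-dimensional complex. Generalized Baumslag--Solitar groups
behave better. Our second main result, Theorem \ref{retract}, gives an
explicit finite-dimensional equivariant deformation retract of their
deformation spaces, in every rank.

The remaining results concern automorphism groups. The outer automorphism
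group of a generalized Baumslag--Solitar group need not be finitely
generated or virtually torsion-free; both properties fail for $BS(2,4)$
\cite{CL}. Theorem \ref{gbsdim} states that, if the group is not solvable,
its outer automorphism group nevertheless has a classifying space for
proper actions of dimension at most $3b+s-2$. The bound does not grow with
the edge indices, and it is attained. Theorem \ref{local} gives a similar
estimate for splittings over virtually polycyclic groups. Finally, Theorem
\ref{twodim} shows that $\Out(G)$ has finite rational cohomological
dimension when $G$ is a graph of free groups with cyclic edge groups, or a
one-relator group. The one-relator case, and no other result here, depends
on the recent preprint \cite{KM}.

Several ideas are borrowed. The surgery in Section \ref{sec2} is a version
for trees of Hatcher's surgery of sphere systems \cite{H}, organized as in
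\cite{HOP}. The map onto the spine is modeled on the retractions of
\cite{GL07,C09}, and the count of vertices by valence follows
\cite{BF,GL07}. Levitt \cite{L07} collapsed ascending loops in his study
of generalized Baumslag--Solitar groups with small outer automorphism
group.

\section{Preliminaries}\label{sec1}

Until Section \ref{sec5} the group $G$ is arbitrary. A \emph{$G$-tree} is
a simplicial tree on which $G$ acts by automorphisms. A subgroup is
\emph{elliptic} if it fixes a point, or equivalently if its orbits are
bounded. A group acting cocompactly on a tree without hyperbolic elements
is elliptic, since otherwise it would fix an end and preserve a Busemann
function.

\begin{definition}
Fix a minimal cocompact $G$-tree that is \emph{non-elementary}, meaning
that it is not a point or a line. Its \emph{deformation space} $\Ds$
consists of the minimal cocompact $G$-trees with the same elliptic
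subgroups. We erase all vertices of valence two, at the price of allowing
inversions. Thus every vertex has valence at least three. Inverted edges
are subdivided before a quotient graph is formed; this does not change the
number of edge orbits. Edge stabilizers are always pointwise stabilizers.

Let $\Ps$ be the set of trees in $\Ds$ up to equivariant isomorphism,
ordered by setting $T\geq T'$ if $T$ collapses to $T'$. The stabilizer of
$T$ in $\Out(\Ds)$ is denoted by $\Out^T(G)$. The Betti number $b$ of
$T/G$ is independent of $T$, and the number $s$ of conjugacy classes of
maximal elliptic subgroups is at most the number of vertices of $T/G$.
\end{definition}

The order complex $\abs{\Ps}$ is an equivariant deformation retract of the
projectivized space of metric trees with its weak topology
\cite[Section 1.2]{C09}, so we work with $\Ps$ throughout. We use two
facts from \cite{Q}. Comparable maps of posets are homotopic. A map of
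posets $f\colon X\to Y$ is a homotopy equivalence if all the fibers
$f^{-1}(Y_{\geq y})$ are contractible, or if all the fibers
$f^{-1}(Y_{\leq y})$ are.

\begin{lemma}\label{collapse}
A collapse of a cocompact $G$-tree preserves the family of elliptic
subgroups if and only if the collapsed subtrees are bounded. This is the
case if every collapsed edge has an endpoint that meets no other collapsed
edge.
\end{lemma}

\begin{proof}
The stabilizer of a collapsed subtree acts cocompactly on it, so it is
elliptic exactly when the subtree is bounded. The last condition forces
the subtrees to have diameter at most two.
\end{proof}

There are equivariant piecewise linear maps in both directions between any
two trees of $\Ds$. They are Lipschitz, and two such maps with the same
source and target are a bounded distance apart. Hence they are
quasi-isometries, and they identify the spaces of ends of all the trees in
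$\Ds$ with a single $G$-space $\partial$. Every automorphism of $G$
preserving $\Ds$ acts on $\partial$, compatibly with the action of $G$.

\begin{definition}
The \emph{half-tree} of an oriented edge $e$ of $T\in\Ps$ is the component
of the complement of the midpoint of $e$ that contains the initial vertex.
Its set of ends $A\subset\partial$ is the \emph{cut} of $e$. The reverse
edge has the complementary cut $A^c$. The \emph{directions} at a vertex
$x$ are the cuts of the edges ending at $x$; they partition $\partial$.
Two cuts $A$ and $B$, possibly from different trees, \emph{cross} if each
of $A$, $A^c$ meets each of $B$, $B^c$.
\end{definition}

Every cut has at least two points, and inclusion of cuts of $T$
corresponds to inclusion of half-trees. So $T$ is determined by its set of
cuts, and we identify it with this set. The order on $\Ps$ is then
inclusion. The stabilizer $G_A$ of a cut is the stabilizer of its edge,
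and if $gA\subsetneq A$ then $g$ is hyperbolic.

\begin{definition}
A \emph{system} is a $G$-invariant subset $S$ of some $T\in\Ps$ that is
closed under complementation. We regard $S$ also as the $G$-tree obtained
by collapsing the other edges of $T$. This tree can be recovered from the
inclusion order on $S$, so it does not depend on $T$. We write
$\Ps_{\geq S}$ for the set of trees in $\Ps$ containing $S$.
\end{definition}

A system containing a member of $\Ps$ belongs to $\Ps$. Note also that a
non-empty system is determined by its $G$-tree. Indeed, the endpoints of
the elements that are hyperbolic in $S$ are dense in $\partial$ by
minimality, the $G$-tree $S$ determines which of them lie in a given cut,
and cuts are open and closed. From now on the words elliptic and
hyperbolic refer to $\Ds$ unless another tree is named.

\section{Surgery}\label{sec2}

We need a relative form of the contractibility theorem. For $S$ empty and
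$G$ finitely generated it is due to Guirardel and Levitt \cite{GL07}; see
also \cite{C05}.

\begin{theorem}\label{relative}
For every system $S$ the poset $\Ps_{\geq S}$ is contractible.
\end{theorem}

Fix a tree $T_0\in\Ps_{\geq S}$. For a cut $A$ of any tree in $\Ps$, let
$c(A)$ be the number of $G_A$-orbits of cuts of $T_0$ that cross $A$. The
proof reduces these numbers to zero.

\begin{lemma}\label{finite}
The number $c(A)$ is finite.
\end{lemma}

\begin{proof}
Let $A\in T$, let $f\colon T_0\to T$ be an equivariant piecewise linear
map, and let $p$ be a generic point of the edge of $A$. The set
$f^{-1}(p)$ is a finite union of $G_A$-orbits. Join its points to a point
of $T_0$ fixed by $G_A$. The resulting subtree meets the interiors of only
finitely many $G_A$-orbits of edges. Any other edge of $T_0$ has a
half-tree disjoint from $f^{-1}(p)$, and the ends of that half-tree lie
all in $A$ or all in $A^c$.
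\end{proof}

\begin{lemma}\label{union}
If $T\in\Ps$ and $c(A)=0$ for all $A\in T$, then $T\cup T_0\in\Ps$.
\end{lemma}

\begin{proof}
No two members of $T\cup T_0$ cross. Given members $A\subset B$, choose
two points of $A$ and two points of $B^c$. Only finitely many edges of $T$
or of $T_0$ separate the first pair from the second, so only finitely many
members lie between $A$ and $B$. By \cite{D}, the set $T\cup T_0$ is
therefore the set of oriented edges of a $G$-tree $T'$. This tree
collapses to $T$ and to $T_0$, and each of its edges survives in one of
them. Hence a subgroup with bounded orbits in both has bounded orbits in
$T'$. Thus $T'\in\Ps$, and the two collapse maps show that it has the
required cuts.
\end{proof}

\begin{definition}
Suppose that a cut $A$ crosses $A_0\in T_0$. Two points of $A$ lie in the
same \emph{piece} if no translate $gA_0$ with $g\in G_A$ separates them.
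\end{definition}

The pieces do not change if $A_0$ is replaced by $A_0^c$. So, given a
point $x_0\in T_0$ fixed by $G_A$, we may assume that the half-tree of
$A_0$ does not contain $x_0$. Then the translates of $A_0$ under the
stabilizer of $x_0$ are pairwise equal or disjoint. The pieces are the
sets $A\cap gA_0$ for $g\in G_A$, together with
\[ A' \ = \ A\setminus\textstyle\bigcup_{g\in G_A}gA_0 \]
if this is non-empty. They form at most two $G_A$-orbits. Both $gA_0$ and
its complement meet $A^c$, and therefore
\begin{equation}\label{onepiece}
\text{a cut $C\subseteq A$ crossing no $gA_0$ with $g\in G_A$ lies in a
single piece.}
\end{equation}

\begin{lemma}\label{drop}
If a piece $B$ is a cut, then $c(B)<c(A)$.
\end{lemma}

\begin{proof}
By \eqref{onepiece}, a cut of $T_0$ that does not cross $A$ does not cross
$B$. Moreover no cut in the $G_A$-orbit of $A_0$ crosses $B$. So it
suffices to show that if $C\in T_0$ and $g\in G_A$, and both $C$ and $gC$
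cross $B$, then $g\in G_B$. This is clear for $B=A'$. If $B=A\cap A_0$
then, after passing to the complement of $C$ if necessary, we have
$C\subseteq A_0$. Since $gC$ meets $B$, the sets $gA_0$ and $A_0$ meet,
and so they are equal.
\end{proof}

\begin{lemma}\label{surgery}
Suppose that $A\in T$ crosses $A_0$ and that no cut of $T$ properly
contained in $A$ crosses $A_0$. Let $\Pi$ consist of the $G$-translates of
the pieces and of their complements. Then $T^+=T\cup\Pi$ and
$T^-=T^+\setminus G\{A,A^c\}$ belong to $\Ps$.
\end{lemma}

\begin{proof}
Let $x$ be the initial vertex of the edge of $A$. One direction at $x$ is
$A^c$. The others are properly contained in $A$, so they cross no $gA_0$
with $g\in G_A$. By \eqref{onepiece} every piece is a union of directions
at $x$. Take the point $x_0$ above to be fixed by $G_x$, and put
$M=\partial\setminus A'$.

We claim that $hM\cap M=\emptyset$ for $h\in G_x\setminus G_A$. For
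$g,g'\in G_A$ the direction $hA^c$ crosses $hgA_0$ but not $g'A_0$. So
these two translates are distinct, and hence disjoint. The direction
$hA^c$ lies in a single piece and meets $hA_0$, so it lies in $A'$. Thus
$hA^c\cap M=\emptyset$. The same argument for $h^{-1}$ gives
$A^c\cap hM=\emptyset$, which proves the claim.

We now blow up $x$. For each coset $hG_A$ in $G_x$, join a new vertex
$x_h$ to $x$ and move the edges with directions in $hM$ to $x_h$. Then,
for each set $h(A\cap gA_0)$, join a new vertex to $x_h$ and move the
edges with directions in this set to it. Extend equivariantly. The
inserted subtrees are bounded. After removing vertices of valence one or
two we therefore have a tree in $\Ps$, and its set of cuts is $T^+$.

In $T^+$ the directions at the initial vertex of the edge of $A$ are $A^c$
and the pieces. By Lemma \ref{drop} no piece lies in $G\{A,A^c\}$. So
Lemma \ref{collapse} shows that $T^-\in\Ps$.
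\end{proof}

\begin{proof}[Proof of Theorem \ref{relative}]
Let $\Es$ be a finite union of sets of the form $G\{A,A^c\}$, where each
$A$ is a cut, and put
$\Ps(\Es)=\{T\in\Ps_{\geq S}: T\subseteq\Es\}$. Every finite subset of
$\Ps_{\geq S}$ lies in some $\Ps(\Es)$. We show that the inclusion
$\Ps(\Es)\to\Ps_{\geq S}$ is null-homotopic, by induction on the sum of
$3^{c(A)}$ over the sets $G\{A,A^c\}$ in $\Es$. If $c$ vanishes on $\Es$,
then Lemma \ref{union} gives the null-homotopy
$T\leq T\cup T_0\geq T_0$.

Otherwise choose $A_0\in T_0$ crossing some member of $\Es$. By Lemma
\ref{finite}, with the roles of the trees exchanged, the members of $\Es$
crossing $A_0$ form finitely many $G_{A_0}$-orbits. Since $G_{A_0}$ is
elliptic, a strictly decreasing chain meets each orbit at most once. Hence
there is a minimal member $A\in\Es$ crossing $A_0$.

If no tree of $\Ps(\Es)$ contains $A$, we simply remove $G\{A,A^c\}$ from
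$\Es$. Otherwise define $T^{\pm}$ by Lemma \ref{surgery} when $A\in T$,
and put $T^{\pm}=T$ when $A\notin T$. The set $\Pi$ does not depend on
$T$, so both operations preserve order, and $T\leq T^+\geq T^-$. Also
$S\subseteq T^-$, because $c$ vanishes on $S$. The inclusion is therefore
homotopic to a map into $\Ps(\Es')$, where
$\Es'=(\Es\cup\Pi)\setminus G\{A,A^c\}$. By Lemma \ref{drop} the induction
hypothesis applies to $\Es'$.
\end{proof}

\section{Terminal systems}\label{sec3}

In this section we introduce the trees that take the place of reduced
trees, and we count their edges. Inverted edges are subdivided throughout.

\begin{definition}
A subgroup of $G$ is \emph{ascending} if it contains a hyperbolic element
and fixes exactly one point of $\partial$. A system is \emph{admissible}
if each of its vertex stabilizers is elliptic or ascending. It is
\emph{terminal} if it is minimal among admissible systems.
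\end{definition}

Every tree in $\Ps$ is admissible, and so contains a terminal system.

\begin{lemma}\label{ascending}
Let $T\in\Ps_{\geq S}$ and let $Y\subseteq T$ be the preimage of a vertex
of $S$ whose stabilizer $V$ is ascending.
\begin{enumerate}
\item[\textup{(i)}] There are a vertex stabilizer $W$ of $T$ and an
element $t\in V$ such that $tWt^{-1}\subsetneq W$ and
$V=K\rtimes\langle t\rangle$, where $K=\bigcup_n t^{-n}Wt^n$. Every
elliptic subgroup of $V$ lies in some $t^{-n}Wt^n$.
\item[\textup{(ii)}] The graph $Y/V$ has Betti number one.
\end{enumerate}
Moreover, a system containing an admissible system is admissible.
\end{lemma}

\begin{proof}
The fixed point $\xi$ of $V$ is an end of $Y$. The action on a Busemann
function at $\xi$ defines a homomorphism $V\to\Z$, whose kernel $K$ is the
set of elliptic elements of $V$. Let $t$ map to a generator of the image
and translate away from $\xi$, and let $W$ be the stabilizer of a vertex
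on the axis of $t$. An elliptic subgroup of $V$ fixes a ray to $\xi$. This
gives (i), except for strictness. If $tWt^{-1}=W$, then $V$ preserves the
axis and fixes both of its ends, which is excluded.

Orient the edges of $Y$ towards $\xi$. Exactly one edge leaves each vertex
of $Y/V$, which gives (ii). The preimage $Y_0$ of the circuit of $Y/V$ is
connected, because a ray to $\xi$ that starts in $Y_0$ stays in $Y_0$.

Now let $S\subseteq S'\subseteq T$, and let $V'\leq V$ be a non-elliptic
vertex stabilizer of $S'$, with preimage $Y'\subseteq Y$. Then $Y'$
contains an axis, which covers the circuit of $Y/V$. Hence
$Y_0\subseteq Y'$ and $V'=V$. The last statement follows.
\end{proof}

\begin{lemma}\label{fixededge}
Let $R$ be terminal. If an elliptic vertex stabilizer $G_u$ of $R$ fixes
an edge $e$ at $u$, then $e$ projects to a loop of $R/G$ and both
endpoints of $e$ have stabilizer $G_u$.
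\end{lemma}

\begin{proof}
Suppose not, and collapse the orbit of $e$. If $e$ does not project to a
loop, no new vertex group appears. Otherwise the new vertex group is a
strictly ascending HNN extension of $G_u$. It acts on a subtree of a tree
in $\Ps_{\geq R}$, and this subtree collapses with bounded fibers onto the
Bass--Serre tree of the extension. So the new group is ascending. In both
cases we have found a smaller admissible system.
\end{proof}

The next result should be compared with \cite[Proposition 4.5 and Theorem
4.6]{F06}.

\begin{proposition}\label{terminalcount}
Every terminal system has exactly $b+s-1$ orbits of edges.
\end{proposition}

\begin{proof}
Suppose that $R/G$ has $m$ vertices with elliptic group and $m'$ with
ascending group. The preimage in $T/G$ of a vertex of the first kind is a
tree. So by Lemma \ref{ascending}(ii) the graph $R/G$ has Betti number
$b-m'$, and hence $b+m-1$ edges.

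By Lemma \ref{fixededge}, an elliptic vertex stabilizer $G_u$ fixes only
vertices that lie in the orbit of $u$ and have stabilizer $G_u$. Therefore
the $m$ elliptic vertex groups are maximal elliptic and pairwise
non-conjugate. Conversely a maximal elliptic subgroup fixes a vertex of
$R$, whose stabilizer cannot be ascending by Lemma \ref{ascending}(i).
Thus $m=s$.
\end{proof}

\begin{definition}
A vertex $x$ of $T\in\Ps$ is \emph{monotone} if $G_x$ fixes one edge at
$x$ and permutes the other edges at $x$ transitively. The fixed edge is
the \emph{exit edge} of $x$.
\end{definition}

A monotone vertex has valence at least three, so $G_x$ fixes no edge at
$x$ other than the exit edge. The image of $x$ in $T/G$ has valence two.
Such vertices are the source of infinite dimension.

\begin{lemma}\label{exit}
Let $T\in\Ps$.
\begin{enumerate}
\item[\textup{(i)}] No terminal system $R\subseteq T$ contains an exit
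edge of $T$.
\item[\textup{(ii)}] The edges of $T$ that are not exit edges form at most
$3b+2s-3$ orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $R$ contains the exit edge $e$ of $x$. Let $Y$ be the subtree
containing $x$ that is collapsed in $R$, and let $V$ be its stabilizer.
The subgroup $G_x$ of $V$ fixes no end of $Y$ and no point of $Y$ other
than $x$. Hence $V$ is elliptic and equal to $G_x$. By Lemma
\ref{fixededge}, $V$ fixes a second edge of $R$ at the same vertex. It
then fixes the path in $T$ from $x$ through $Y$ and across that edge. This
path does not begin with $e$, a contradiction. This proves (i).

Let $x$ project to a vertex of valence at most two. If $x$ is not
monotone, then $G_x$ fixes only $x$ and is maximal elliptic. This applies
to all vertices of valence one, so there are at most $s$ of those, and
hence at most $2b+s-2$ vertices of valence three or more. If an edge is
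the exit edge of both of its endpoints, then its stabilizer fixes only
that edge and is again maximal elliptic. The maximal elliptic subgroups
obtained from different vertices and edges of $T/G$ are non-conjugate, as
their fixed sets show. So if there are $k$ orbits of exit edges, then at
most $s+k$ vertices of $T/G$ have valence at most two. The number of edges
of $T/G$ is therefore at most $(s+k)+(2b+s-2)+(b-1)$.
\end{proof}

\section{The spine}\label{sec4}

\begin{definition}
The \emph{spine} of $\Ds$ is the order complex of the poset $\Qs$ of all
systems that are unions of terminal systems. For $T\in\Ps$, let
$\pi(T)\in\Qs$ be the union of the terminal systems contained in $T$.
\end{definition}

\begin{theorem}\label{spine}
Let $\Ds$ be any non-elementary deformation space. The spine $\abs{\Qs}$
is a contractible complex of dimension at most $2b+s-2$. The group
$\Out(\Ds)$ acts on it, and $\pi\colon\abs{\Ps}\to\abs{\Qs}$ is
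equivariant. Every vertex group of a tree in $\Qs$ is elliptic or is a
strictly ascending HNN extension of an elliptic group.
\end{theorem}

\begin{proof}
The definitions are invariant under $\Out(\Ds)$, and $\pi$ preserves
order. For $S\in\Qs$ we have $S\subseteq\pi(T)$ if and only if
$S\subseteq T$. So $\pi^{-1}(\Qs_{\geq S})=\Ps_{\geq S}$, which is
contractible by Theorem \ref{relative}. Hence $\pi$ is a homotopy
equivalence. The poset $\Ps$ is contractible by the same theorem, applied
to the empty system.

A member of $\Qs$ has at least $b+s-1$ orbits of edges by Proposition
\ref{terminalcount}, and at most $3b+2s-3$ by Lemma \ref{exit}. This
bounds the dimension. The last statement follows from Lemma
\ref{ascending}.
\end{proof}

\begin{remark}\label{nonasc}
Suppose that no system has an ascending vertex group, as is the case when
$\Ds$ is non-ascending. Then the admissible systems are the trees of
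$\Ps$, and the terminal systems are the reduced trees. Thus
$\Qs\subseteq\Ps$ is the retract of \cite{GL07,C09}.
\end{remark}

\section{Stabilizers and fixed points}\label{sec5}

From now on $G$ is finitely generated. In this section we compare the
actions of $\Out(\Ds)$ on $\Ps$ and on $\Qs$.

Given $H\leq\Out(\Ds)$, choose a free group $F$ mapping onto $H$, finitely
generated if $H$ is. Lift this map to $\Aut(G)$ and put
$\Gh=G\rtimes F$. The group $\Gh$ acts on $\partial$, and a system is
fixed by $H$ exactly when it is $\Gh$-invariant. In that case it is a
$\Gh$-tree.

\begin{lemma}\label{blowup}
Let $H$ fix a system $S$. Suppose that for each vertex $v$ of $S$ there is
a $\Gh_v$-tree $Y_v$ with the following properties.
\begin{enumerate}
\item[\textup{(i)}] For every edge $e$ at $v$, the group $\Gh_e$ is
elliptic in $Y_v$.
\item[\textup{(ii)}] A subgroup of $G_v$ is elliptic in $Y_v$ if and only
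if it is elliptic in $\Ds$.
\end{enumerate}
Then $H$ fixes a tree in $\Ps_{\geq S}$.
\end{lemma}

\begin{proof}
Replace one vertex $v$ in each $\Gh$-orbit by $Y_v$, attach the incident
edges at points fixed by their stabilizers, and extend equivariantly
\cite[Proposition 2.2]{GL17}. The subgroups of $G$ that are elliptic in
the resulting $\Gh$-tree are those of $\Ds$. The minimal $G$-invariant
subtree is $\Gh$-invariant, is cocompact because $G$ is finitely
generated, and collapses onto $S$.
\end{proof}

\begin{proposition}\label{fixed}
If $H$ fixes a tree $T_0\in\Ps$, then $\abs{\Qs}^H$ is contractible.
\end{proposition}

\begin{proof}
First, $\Ps^H$ is the poset of the deformation space of the $\Gh$-tree
$T_0$ (compare \cite[Section 8]{GL07}). Indeed, a subgroup of $\Gh$ is
elliptic in $T\in\Ps^H$ exactly when the centers of the translates of one
triple of ends form a bounded set, and this condition is invariant under
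quasi-isometry. Conversely, the finitely generated normal subgroup $G$
acts minimally and cocompactly on every tree in that deformation space.

Let $S\in\Qs^H$ and $A\in S$. Consider the points of $T_0$ that lie within
distance $r$ of every line from $A$ to $A^c$. For large $r$ they form a
non-empty set, since $A$ is a cut of a tree quasi-isometric to $T_0$. The
set is bounded, since two of these lines have no end in common. So $\Gh_A$
is elliptic in $T_0$. Lemma \ref{blowup}, with $Y_v=T_0$, shows that
$\Ps^H\cap\Ps_{\geq S}$ is non-empty, and Theorem \ref{relative} for $\Gh$
shows that it is contractible. Hence $\pi\colon\Ps^H\to\Qs^H$ is a
homotopy equivalence, and $\Ps^H$ is contractible by the same theorem.
\end{proof}

We abbreviate virtually polycyclic to VPC, and write $\cd_{\Q}$ for
rational cohomological dimension. The hypothesis of the next theorem
holds, for example, for JSJ decompositions of one-ended groups over
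two-ended subgroups.

\begin{theorem}\label{local}
Suppose that $G$ is not ascending and that $\Ds$ contains a tree whose
edge stabilizers are VPC groups of a common Hirsch length. Then every
finitely generated subgroup of $\Out(\Ds)$ that fixes a point of $\Qs$
fixes a point of $\Ps$. Consequently
\[ \cd_{\Q}\Out(\Ds) \ \leq \ 2b+s-1+\sup_{T\in\Ps}\cd_{\Q}\Out^T(G). \]
\end{theorem}

\begin{lemma}\label{invariant}
Let $K$ be an increasing union of isomorphic VPC groups, and let $E\leq K$
be a finitely generated subgroup of the same Hirsch length. Let $J$ be a
finitely generated group acting on $K$ and preserving $E$. Then every
finitely generated subgroup of $K$ lies in a finitely generated
$J$-invariant subgroup.
\end{lemma}

\begin{proof}
The finitely generated subgroups of $K$ need a bounded number of
generators, and $E$ has finite index in each one that contains it. For
suitable $m$, the subgroup generated by the $m$-th powers in $K$ is
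solvable and has finite index. We prove the assertion for the quotients of
$K$ by the successive terms of the derived series of this subgroup. The
first quotient is finite. So, changing notation, we may assume that $M$ is
a $J$-invariant abelian normal subgroup of $K$ and that the assertion
holds for $K/M$.

Enlarge the given subgroup to a finitely generated group $L\supseteq E$
such that $LM$ is $J$-invariant. Choose a finite set $X\subseteq M$ such
that $j(L)\subseteq\langle L,X\rangle$ for all $j$ in a finite symmetric
generating set of $J$. The group $(LM/M)\rtimes J$ acts on $M$, and its
finite index subgroup $(EM/M)\rtimes J$ preserves $E\cap M$. Hence
$E\cap M$ lies in a finitely generated invariant subgroup $M_1$ of $M$.
For some $k\geq1$ the invariant subgroup $M_2=\{x\in M: x^k\in M_1\}$
contains $X$. The group $M_2/M_1$ has finite exponent and bounded rank, so
it is finite. Then $LM_2$ is the required subgroup.
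\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $H$ be finitely generated and fix $S\in\Qs$. We apply Lemma
\ref{blowup}. If $G_v$ is elliptic we take $Y_v$ to be a point. So suppose
that $V=G_v$ is ascending, and use the notation of Lemma \ref{ascending}.
Put $\Lambda=\Gh_v$.

Let $T_1$ be the tree in the hypothesis and $h$ the Hirsch length of its
edge stabilizers. The group $W$ is elliptic and fixes an end, so it fixes
an edge of $T_1$. Every edge stabilizer of a tree in $\Ps$ contains an
edge stabilizer of $T_1$, because $T_1$ maps equivariantly onto that tree.
Hence $W$, and $G_e$ for each edge $e$ of $S$ at $v$, are VPC subgroups of
$K$ of Hirsch length $h$. The quotient $\Lambda_e/G_e$ has finite index in
$F$, so $\Lambda_e$ is finitely generated.

The group $\Lambda$ normalizes $K$, and so it commensurates $W$. Let
$q\colon\Lambda\to\Q^{\times}_{>0}$ be the associated modular
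homomorphism \cite[Section 6]{F06}, and let $\Lambda_0$ be its kernel.
Then $K\leq\Lambda_0$ and $q(t)\neq1$. Also $\Lambda_e\leq\Lambda_0$,
since $\Lambda_e$ normalizes $G_e$.

Let $\Lambda'$ be the kernel of the action of $\Lambda$ on the finite set
of $V$-orbits of edges at $v$, and put
$\Lambda_0'=\Lambda'\cap\Lambda_0$. Since $G$ is not ascending, there is
an edge $e$ at $v$. Put $J=\Lambda'\cap\Lambda_e$. Then $\Lambda'=VJ$,
$\Lambda_0'=KJ$ and $J\cap K=G_e$. Commutators of $t$ with elements of $J$
lie in $V\cap\Lambda_0=K$. After replacing $W$ by some $t^{-n}Wt^n$, we
may assume that $W$ contains $G_e$ and the elements $tjt^{-1}j^{-1}$ for
$j$ in a finite generating set of $J$. The finitely generated groups
\[ U_n \ = \ t^{-n}\langle W,J\rangle\, t^n \]
then increase with $n$, and their union is $\Lambda_0'$. By Lemma
\ref{invariant}, $W$ lies in a finitely generated subgroup $L\leq K$
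normalized by $J$, and so $U_0\cap K\leq LJ\cap K=L$. Since $\Lambda_0'$
has finite index in $\Lambda_0$, it follows that
\begin{equation}\label{fg}
\text{if $U\leq\Lambda_0$ is finitely generated, then so is $U\cap K$.}
\end{equation}

The group $q(\Lambda)$ contains $\langle q(t)\rangle$ with finite index,
so it is infinite cyclic. Write
$\Lambda=\Lambda_0\rtimes\langle\tau\rangle$, with $\tau$ chosen so that
$\tau^d=ut^k$ for some $d,k>0$ and $u\in\Lambda_0'$. Let $Z$ be a finite
set with $\Lambda_0=\Lambda_0'Z$. Take $n$ so large that $u\in U_n$ and
$\tau Z\tau^{-1}\subseteq U_nZ$. Then
$\tau^dU_n\tau^{-d}\leq U_n$, and $\tau^{-d}U_m\tau^d=U_{m+k}$ for
$m\geq n$. So the finitely generated group
\[ U \ = \ \langle\, Z,\ \tau^iU_n\tau^{-i} : 0\leq i<d\,\rangle \]
satisfies $\tau U\tau^{-1}\leq U$ and
$\bigcup_m\tau^{-m}U\tau^m=\Lambda_0$. Thus $\Lambda$ is an ascending HNN
extension of $U$. Let $Y_v$ be its Bass--Serre tree.

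Every finitely generated subgroup of $\Lambda_0$ is elliptic in $Y_v$.
This covers the groups $\Lambda_e$ and the elliptic subgroups of $V$.
Conversely, by \eqref{fg}, a subgroup of $V$ that is elliptic in $Y_v$
lies in a finitely generated subgroup of $K$, and so is elliptic in $\Ds$.
Lemma \ref{blowup} now gives the first assertion.

The inequality follows from Theorem \ref{spine}, because the cohomological
dimension of a countable group exceeds the supremum over its finitely
generated subgroups by at most one.
\end{proof}

Without some hypothesis, the space $\Ds$ need not have a
finite-dimensional equivariant retract.

\begin{example}\label{counter}
Let $B=(\Z/2)\wr\Z$, with its commuting involutions $\beta_i$ for
$i\in\Z$. Put $M=\Z[1/6][B]$ and $M_0=\Z[1/2][B]$. Let $B$ act on $M$ by
left multiplication, and let $r$ and $t$ act by multiplication by $2$ and
$3$. Then
$G_0=M\rtimes(B\times\langle r\rangle\times\langle t\rangle)$ is an
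ascending HNN extension of the finitely generated group
$W=M_0\rtimes(B\times\langle r\rangle)$. So $G=G_0*\Z$ is a graph of
groups with one vertex group $W$ and two loops. Let $\Ds$ be its
deformation space.

The elements $2+\beta_i$ are units of $M$. For a finite product
$u=\prod_i(2+\beta_i)^{n_i}$, let $\alpha$ be the automorphism of $G$ that
multiplies $M$ on the right by $u$ and fixes $B$, $r$, $t$ and the free
factor $\Z$. It preserves $\Ds$. Suppose that it fixes $T\in\Ps$. Since
$\alpha$ commutes with $t$, some $\alpha^pt^m$ with $p>0$ fixes a vertex
$y$ on the axis of $t$. The group $M$ fixes an end of this axis, so
$3^kM_0\leq M\cap G_y\leq3^{-k}M_0$ for some $k$. Hence all positive and
negative powers of $3^mu^p$ lie in $3^{-2k}M_0$. Substituting $-1$ for
every $\beta_j$ gives $m=0$. Substituting $1$ for $\beta_i$ and $-1$ for
the others then gives $n_i=0$.

Thus $\Out(\Ds)$ contains a free abelian group of infinite rank that acts
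freely on $\abs{\Ps}$. No finite-dimensional contractible
$\Out(\Ds)$-complex can map equivariantly to $\abs{\Ps}$. By contrast, the
spine has dimension at most two, since $b=2$ and $s=0$.
\end{example}

\section{Generalized Baumslag--Solitar groups}\label{sec6}

A \emph{generalized Baumslag--Solitar group of rank $n$} is the
fundamental group of a finite graph of groups whose vertex and edge groups
are all isomorphic to $\Z^n$. When no rank is mentioned it is one. Let
$\Ds$ be the deformation space of such a splitting $T_1$, assumed
non-elementary. Every point stabilizer of a tree in $\Ps$ lies between an
edge stabilizer and a point stabilizer of $T_1$. So it is isomorphic to
$\Z^n$, and the indices of inclusions between such groups involve only
primes that are at most the largest valence in $T_1$. Let $\omega$ be the
number of these primes.

If $G$ is ascending, then every quotient graph is a circle of monotone
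vertices whose indices have a fixed product, so $\abs{\Ps}$ is
finite-dimensional. We assume from now on that $G$ is not ascending.

\begin{definition}
A \emph{run} in $T\in\Ps$ is a reduced edge path of length at least two
whose interior vertices are monotone, and which leaves each of them by its
exit edge. If its first and last edges have cuts $A$ and $B$, then
$G_A<G_B$, and the \emph{index} of the run is $[G_B:G_A]$. The run is
\emph{long} if the exponent of $G_B/G_A$ is not squarefree. Let $\Ps_N$ be
the set of trees in $\Ps$ with no long run of index greater than $N$. Thus
$\Ps_1$ consists of the trees with no long run.
\end{definition}

\begin{theorem}\label{retract}
The subcomplex $\abs{\Ps_1}$ is an $\Out(\Ds)$-equivariant deformation
retract of $\abs{\Ps}$. Its dimension is less than
$(3b+2s-3)(1+2n\omega)$.
\end{theorem}

\begin{lemma}\label{runs}
Let $T\in\Ps$.
\begin{enumerate}
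\item[\textup{(i)}] Cuts $A\subsetneq B$ of $T$ are the first and last
cuts of a run if and only if $B=G_BA$. The cuts along the run are then the
sets $LA$, for a chain of subgroups $G_A\leq L\leq G_B$.
\item[\textup{(ii)}] If $H\leq\Out(\Ds)$ fixes $T$, then distinct edges of
a run lie in distinct $\Gh$-orbits, even when orientations are ignored.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $LA$ denotes the union of the $L$-translates of $A$. For a run, the
description of the cuts follows from the definition of a monotone vertex.
Conversely, suppose that $B=G_BA$, and let $x$ be the initial vertex of
the edge of $B$. Then $G_B$ permutes the directions at $x$ other than
$B^c$ transitively. The abelian group $G_x$ preserves the only direction
fixed by $G_B$, so $G_x=G_B$ and $x$ is monotone. The direction $C$
containing $A$ satisfies $C=G_CA$, and (i) follows by induction.

An element of $\Gh$ cannot take an edge of a run to the reverse of a later
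one, since it preserves monotone vertices and their exit edges. If it
takes an edge to a later one, then the run can be continued forever. In
that case $T/G$ is a circle of monotone vertices whose exit edges are
coherently oriented, and $G$ fixes an end. This has been excluded.
\end{proof}

By (i), whether two cuts bound a long run does not depend on the tree
containing them. So each $\Ps_N$ is closed downwards in $\Ps$.

\begin{proof}[Proof of Theorem \ref{retract}]
A run in a tree of $\Ps_1$ has at most $n\omega$ interior vertices. By
extending runs backwards we see that every exit edge lies on a run whose
first edge is not an exit edge. An oriented edge begins at most one
maximal run. The bound on the dimension now follows from Lemma
\ref{exit}(ii).

By the equivariant Whitehead theorem, it remains to show that
$\Ps_{N-1}^H\to\Ps_N^H$ is a homotopy equivalence for all $N>1$ and all
$H\leq\Out(\Ds)$. We admit the $\Gh$-orbits of long runs of index $N$ one
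at a time. So let $Y\subseteq\Ps_N^H$ consist of the trees whose long runs
of index $N$, regarded as pairs of cuts, lie in a given finite set of
orbits. Define $X$ in the same way with one more orbit, that of a pair
$(A,B)$. We may assume that $X\neq Y$. Let $X_0$ be the set of members of
$X$ that lie below a member of $X$ containing $A$ and $B$. Then
$\abs{X}=\abs{Y}\cup\abs{X_0}$, so it suffices to show that
$X_0\cap Y\to X_0$ is a homotopy equivalence.

Let $I$ be the poset of sets $LA$, where $G_A\leq L\leq G_B$ and $L$ is
normalized by $\Gh_B$. Consider a tree of $X$ containing $A$ and $B$. Its
cuts between $A$ and $B$ form a chain in $I$, because the abelian group
$G_B$ is transitive on the runs of a given length ending with $B$. By
Lemmas \ref{runs}(ii) and \ref{collapse}, the orbits of the intermediate
cuts can be removed without leaving $\Ps$. The orbits of any other chain
in $I$ can then be inserted, by expanding the one remaining interior
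vertex. The new trees lie in $X$. Indeed, the run from $A$ to $B$ is
maximal, since an extension of it would be long and of larger index. So
the runs through inserted edges are subruns of its translates.

We may therefore write each member of $X_0$ as $\sigma+\gamma$. Here
$\gamma$ is its intersection with $I$, the system $\sigma$ is what remains
when the orbits of $\gamma$ are removed, and $+$ denotes the addition of
these orbits. Let $Z\subseteq X_0$ be the subposet where
$\gamma=\{A,B\}$, and define
\[ \rho\colon X_0\to Z, \qquad \rho(\sigma+\gamma)=\sigma+\{A,B\}. \]
Fix $z=\sigma+\{A,B\}$. The fiber $\rho^{-1}(Z_{\leq z})$ deformation
retracts, by $\sigma'+\gamma\mapsto\sigma+\gamma$, onto the poset $\Cs$ of
chains $\gamma$ in $I$ with $\sigma+\gamma\in\Ps$. Its intersection with
$Y$ retracts onto the subposet $\Cs'$ of those chains that do not contain
both $A$ and $B$. We show that $\Cs$ and $\Cs'$ are contractible. Then
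$\rho$ and its restriction to $X_0\cap Y$ are homotopy equivalences, which
finishes the proof.

The poset $\Cs$ is closed upwards. If $\gamma\in\Cs$ is non-empty, then
$\{\min\gamma\}\in\Cs$, again by Lemmas \ref{runs}(ii) and
\ref{collapse}. In particular $\{A\}\in\Cs$.

We claim that if $\{C\}\in\Cs$ for some $C\neq A$, then $\{B\}\in\Cs$. We
may assume that $C\neq B$. In the tree $\sigma+\{A,C,B\}$, let $x$ be the
initial vertex of the edge of $C$. Since $\sigma+\{C,B\}\in\Ps$, the
component containing $x$ of the orbit of the edge of $A$ is bounded. The
group $G_x$ fixes no other point of this component, so $x$ is its center.
Hence the component contains no other $\Gh$-translate of $x$. It contains
no translate of the terminal vertex of the edge of $C$ either, since only
translates of the edges of $C$ and $B$ meet that vertex. So in
$\sigma+\{C,B\}$ the edge of $C$ has an endpoint meeting no other edge of
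its orbit, and Lemma \ref{collapse} proves the claim. If $\{B\}\in\Cs$,
then for every $C'\in I$ the poset $\Cs$ contains $\{C',B\}$, and hence
$\{C'\}$.

It follows that $\Cs$ consists of the chains containing $A$, or of all
chains, or of all non-empty chains. In the first two cases $\Cs$ and
$\Cs'$ have a least element. In the third case $\abs{\Cs}$ is homeomorphic
to the cone $\abs{I}$, and $\abs{\Cs'}$ to the suspension of
$\abs{I\setminus\{A,B\}}$. Let $\Phi/G_A$ be the Frattini subgroup of
$G_B/G_A$. It is non-trivial because the run is long, and $L\Phi\neq G_B$
whenever $L\neq G_B$. So the inclusions $L\leq L\Phi\geq\Phi$ contract
$I\setminus\{A,B\}$.
\end{proof}

The dimension of this retract depends on the primes that occur. The spine
gives a bound that does not.

\begin{theorem}\label{gbsdim}
Let $G$ be a non-solvable generalized Baumslag--Solitar group. Then
$\Out(G)$ has a classifying space for proper actions of dimension at most
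$3b+s-2$. In particular $\cd_{\Q}\Out(G)\leq3b+s-2$.
\end{theorem}

\begin{proof}
The group $G$ is not ascending, and $\Out(\Ds)=\Out(G)$ by
\cite[Lemma 2.6]{F06}. We use two known results. Every finite subgroup of
$\Out(G)$ fixes a point of $\Ps$ \cite{C07}. For $T\in\Ps$, the group
$\Out^T(G)$ is virtually $\Z^b$ if $G$ has non-trivial center, and
virtually $\Z^{b-1}$ otherwise \cite[Theorem 1.1]{L07}.

We claim that every cell stabilizer of $\abs{\Qs}$ has a classifying space
for proper actions of dimension at most $b$. If $G$ has non-trivial
center, then no vertex stabilizer is conjugate to a proper subgroup of
itself. So $\Qs\subseteq\Ps$ by Remark \ref{nonasc}, and a Euclidean space
will do. Otherwise Theorem \ref{local} shows that the cell stabilizer is
an increasing union of finitely generated virtually abelian groups of rank
at most $b-1$. A mapping telescope then gives the claim
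\cite[Section 4]{LW}.

By Proposition \ref{fixed}, finite subgroups have contractible fixed sets
in $\abs{\Qs}$. So if $X$ is any classifying space for proper actions of
$\Out(G)$, then $\abs{\Qs}\times X$ is another. Over each cell of
$\abs{\Qs}$, replace $X$ by the model just found for the stabilizer of
that cell, as in \cite[Section 5]{LW}. The result has dimension at most
$(2b+s-2)+b$.
\end{proof}

\begin{example}
Let $s\geq2$ and $(b,s)\neq(0,2)$, and let
\[ G=\langle\, a_1,\ldots,a_s,\ x_1,\ldots,x_b,\ z \mid
a_i^2=z,\ [x_j,z]=1\,\rangle. \]
Put $w=a_1a_2$. Consider the automorphisms that fix $a_1$ and $a_2$,
conjugate each other $a_i$ by a power of $w$, and send each $x_j$ to an
element $w^kx_jw^lz^m$. They form a group $\Z^{3b+s-2}$, which embeds in
$\Out(G)$ because only powers of $z$ commute with both $a_1$ and $a_2$. So
the bound in Theorem \ref{gbsdim} is attained for these values of $b$ and
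$s$. By the proof of that theorem, so is the bound in Theorem
\ref{spine}.
\end{example}

\section{Other two-dimensional groups}\label{sec7}

We finish with two classes of groups in which generalized
Baumslag--Solitar groups occur as pieces. Finiteness of $\cd_{\Q}$ passes
to subgroups, to extensions, and to overgroups of finite index.

\begin{lemma}\label{centralizer}
Let $G$ have cohomological dimension at most two, and let $C\leq G$
centralize an element $g\neq1$. Then $\cd_{\Q}C/Z(C)\leq2$.
\end{lemma}

\begin{proof}
Let $C'\leq C$ be finitely generated. By Kropholler's theorem \cite{K},
$\langle C',g\rangle$ is a generalized Baumslag--Solitar group. Its
quotient by the central subgroup $\langle g\rangle$ is virtually free. A
quotient of a virtually free group by a central subgroup is virtually
free. So the countable group $C/Z(C)$ is locally virtually free.
\end{proof}

\begin{lemma}\label{twists}
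Let $G$ have cohomological dimension two. Let $T$ be a minimal
non-elementary $G$-tree with $k$ orbits of edges and non-trivial edge
stabilizers. Then the group of twists of $T$ has $\cd_{\Q}\leq8k+1$. If
each edge stabilizer is cyclic or has finite index in its normalizer, then
\[ \cd_{\Q}\Out^T(G) \ \leq \ 8k+1+\sum_{v\in T/G}\cd_{\Q}\Out(G_v). \]
\end{lemma}

\begin{proof}
We recall the description of $\Out^T(G)$ from \cite{BJ} and
\cite[Sections 2 and 3]{L05}. The group of twists is the quotient, by a
central subgroup, of the product of the $2k$ centralizers $Z_{G_v}(G_e)$.
A finite index subgroup of $\Out^T(G)$ maps to $\prod_v\Out(G_v)$. The
kernel contains the group of twists, and the index is finite if each
normalizer $N_{G_v}(G_e)$ has finite image in $\Out(G_e)$. By Lemma
\ref{centralizer}, the group of twists has an abelian normal subgroup of
torsion-free rank at most $4k$ whose quotient has $\cd_{\Q}\leq4k$. Both
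assertions follow.
\end{proof}

For one-relator groups we use the following structure theorem of
Kharlampovich and Miasnikov; see \cite[Section 1.1, Theorems 3.1 and 4.1,
Lemma 3.1, Proposition 4.1 and Section 5]{KM}. A finitely generated
torsion-free one-relator group $G$ is hyperbolic relative to finitely many
finitely generated subgroups $P_j$ (possibly none, or $G$ itself), whose
conjugacy classes are permuted by $\Aut(G)$. Each $P_j$ has a finite
hierarchy ending in generalized Baumslag--Solitar groups. Each step of the
hierarchy is a cocompact tree, invariant under all automorphisms of the
group being split. Its vertex groups are finitely generated, and each edge
group is either infinite cyclic, or virtually $\Z^2$ and of finite index
in its normalizer.

\begin{theorem}\label{twodim}
The group $\Out(G)$ has finite rational cohomological dimension if $G$ is
\begin{enumerate}
\item[\textup{(i)}] the fundamental group of a finite graph of finitely
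generated free groups with cyclic edge groups, or
\item[\textup{(ii)}] a finitely generated one-relator group.
\end{enumerate}
\end{theorem}

\begin{proof}
A one-relator group with torsion is hyperbolic and virtually torsion-free,
and such groups have outer automorphism groups of finite virtual
cohomological dimension \cite[Theorem 6.1]{GL07b}. So we may assume that
$G$ is torsion-free, of cohomological dimension at most two. The one-ended
free factors $G_i$ of $G$ belong to the same class as $G$. By
\cite{GL07b}, $\Out(G)$ acts cocompactly on a contractible complex whose
stabilizers are virtually products of groups $G_i^m\rtimes\Aut(G_i)$. In
view of Lemma \ref{centralizer}, we may therefore assume that $G$ is
one-ended. The conclusion is known for closed surface groups and for
solvable Baumslag--Solitar groups \cite{Co}, so we exclude these.

In case (i) let $\Ds$ be the JSJ deformation space over cyclic subgroups
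\cite{GL17}. It is $\Out(G)$-invariant and non-elementary, and $G$ is not
ascending. It contains a tree with infinite cyclic edge groups and
finitely generated free vertex groups. For $T\in\Ps$, a finite index
subgroup of $\Out^T(G)$ fixes a reduced tree $T'\leq T$. This tree has no
monotone vertex, so it has at most $3b+2s-3$ orbits of edges. Its edge
groups are infinite cyclic \cite[Section 4]{GL07}. Each of its non-cyclic
vertex groups is maximal elliptic, and hence is free of bounded rank.
Lemma \ref{twists} and \cite{CV} bound $\cd_{\Q}\Out^T(G)$ independently
of $T$, and Theorem \ref{local} applies.

In case (ii), every generalized Baumslag--Solitar group has an outer
automorphism group of finite $\cd_{\Q}$, by Theorem \ref{gbsdim} and the
known solvable cases. By Lemma \ref{twists} and induction along the
hierarchy, the same is true of each $P_j$. If no $P_j$ equals $G$, then by
\cite[Theorem 1.4]{GL15} a finite index subgroup of $\Out(G)$ maps to a
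finite product of mapping class groups and groups $\Out(P_j)$. The kernel
is the group of twists of the canonical JSJ tree, whose edge stabilizers
are non-trivial. The first assertion of Lemma \ref{twists} completes the
proof.
\end{proof}

\end{document}
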